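\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SM}{\mathrm{SM}}
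\newcommand{\GE}{\mathrm{GE}}
\newcommand{\tors}{\mathrm{Tor}_1^{\z}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Lan}{\langle\!\langle}
\newcommand{\Ran}{\rangle\!\rangle}
\newcommand{\arr}{\rightarrow}
\newcommand{\two}{\twoheadrightarrow}
\newcommand{\se}{\subseteq}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[The third homology of $\SL_2$ and monomial matrices]{The third homology of $\SL_2$ and monomial matrices when $-1$ is not a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirzaii and Torres P\'erez proved that, for a large class of rings $A$ in which $-1$ is a square, the sequence
\[
H_3(\SM_2(A),\z)\arr H_3(\SL_2(A),\z)\arr\RB(A)\arr0
\]
is exact, and they suggested that the condition on $-1$ can be dropped. We show that it cannot. Over an infinite finitely generated field the sequence is exact if and only if $-1$ is a square or the field is global. We also prove the general form of their theorem: with no condition on $-1$, the sequence becomes exact once the products of $-1$ with the classes in $H_2(\SL_2(A),\z)$ are added. Finally, we answer negatively a question of Coronado and Hutchinson on the refined Bloch--Wigner sequence.
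\end{abstract}
\maketitle

Hutchinson's refined Bloch group $\RB(A)$ of a commutative ring $A$ comes with a natural map
\[
\kappa:H_3(\SL_2(A),\z)\arr\RB(A).
\]
For an infinite field $F$ this map is surjective, its kernel contains $\tors(\mu(F),\mu(F))$, and the quotient of the kernel by this subgroup is killed by $4$ \cite[Theorem 4.3]{H1}. This article concerns the $2$-torsion left undetermined by that result.

Write $T(A)$, $B(A)$ and $\SM_2(A)$ for the diagonal, upper triangular and monomial subgroups of $\SL_2(A)$. We consider the following conditions:
\par (i) the complex of unimodular vectors $X_\bullet(A^2)\arr\z$ is exact in dimension $<2$ (this holds for universal $\GE_2$-rings),
\par (ii) $\mu_2(A)=\{\pm1\}$,
\par (iii) $H_n(T(A),\z)\arr H_n(B(A),\z)$ is an isomorphism for $n=2,3$.\\
They hold for every local domain with infinite residue field, and then (iii) holds for all $n$ \cite[Propositions 1.1, 3.8]{MT}. Mirzaii and Torres P\'erez \cite[Theorem 6.6]{MT} proved that if, in addition, $-1$ is a square, then
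\begin{equation}\label{main}
H_3(\SM_2(A),\z)\arr H_3(\SL_2(A),\z)\overset{\kappa}{\arr}\RB(A)\arr0
\end{equation}
is exact. They expected the last condition to be superfluous \cite[Remark 6.7]{MT}. Torres P\'erez \cite{TP} has since given sufficient conditions for exactness when $-1$ is not a square, and has verified them for non-dyadic local fields, for certain rings $\z[\frac1m]$ and in some other cases. An analogue for $\PSL_2$ is proved in \cite{MT3}.

Our first main result (Theorem \ref{general}) has no condition on $-1$. Under (i)--(iii) the sequence \eqref{main} is a complex, and we identify its middle homology $\Delta(A)$ with an explicit subgroup of $H_1(\SL_2(A),\bar Z_1)$, where $\bar Z_1$ is the module of oriented $1$-cycles. If (iii) also holds for $n=1$, then
\begin{equation}\label{new}
H_3(\SM_2(A),\z)\oplus H_2(\SL_2(A),\z)\arr H_3(\SL_2(A),\z)\overset{\kappa}{\arr}\RB(A)\arr0
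\end{equation}
is exact. Here $H_2(\SL_2(A),\z)$ is mapped by the Pontryagin product $\rho$ with the central element $-1$.

Our second main result shows that the new summand is needed. Let $F$ be an infinite field, and let $v$ be a valuation of $F$, with value group $\Gamma$, such that $-1$ is not a square in the residue field. We construct surjections
\[
2I^2(F)/4I(F)\two\Delta(F)\two\mathfrak{a}^2,
\]
where $I(F)$ is the fundamental ideal of the Witt ring and $\mathfrak a$ is the augmentation ideal of $\F_2[\Gamma/2\Gamma]$ (Theorems \ref{upper} and \ref{lower}). The first does not need $v$. It follows that \eqref{main} is exact for all local and global fields, but not for $\q(t)$. More precisely, \emph{for an infinite finitely generated field $F$, the sequence \eqref{main} is exact if and only if $-1$ is a square or $F$ is a global field} (Theorem \ref{fg}). In particular $\rho$ can be non-zero over a field, which answers the question raised in the introduction of \cite{MT4}.

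We compute $\Delta(F)$ for function fields of surfaces over finite fields and for iterated Laurent series fields over $\R$ or a finite field. We do not obtain a closed formula for an arbitrary field, but we prove that $\Delta(F)$ is not determined by the Witt ring (Theorem \ref{notwitt}).

Coronado and Hutchinson \cite{CH} asked whether the refined Bloch--Wigner sequence
\begin{equation}\label{RBW}
0\arr\tors(\mu(A),\mu(A))^\sim\arr H_3(\SL_2(A),\z)\arr\RB(A)\arr0
\end{equation}
is exact for local domains, where the tilde denotes the non-trivial extension by $\mu_2(A)$. For infinite fields of characteristic $2$ it is \cite{MT2}. We show that it is not exact for any infinite finitely generated field of characteristic $\neq2$, and we find the kernel of $\kappa$ for non-dyadic local fields (Theorems \ref{BWfg} and \ref{BWloc}).

Section 1 recalls the spectral sequence of \cite{MT} and studies the product with $-1$. Section 2 proves \eqref{new}. Sections 3 and 4 give the upper and lower bounds for $\Delta(F)$, and Section 5 applies them. Section 6 contains the example concerning the Witt ring, and Section 7 treats \eqref{RBW}.\\
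~\\
{\bf Notations.} Homology has coefficients in $\z$ unless others are shown. The class of $a\in A^\times$ in $\GG_A:=A^\times/(A^\times)^2$ is $\lan a\ran$, and $\Lan a\Ran:=\lan a\ran-1$. The augmentation ideal of $\z[\GG_A]$ is $\II_A$. When the ring is fixed we write $G$, $N$, $T$, $B$ for $\SL_2(A)$, $\SM_2(A)$, $T(A)$, $B(A)$. We identify $T$ with $A^\times$ by $D(a):=\diag(a,a^{-1})$, and put $w:=\mat01{-1}0$, so that $N=T\cup wT$.

\section{The complex of unimodular vectors and the product with $-1$}

A line in $A^2$ is a submodule generated by a unimodular vector. Let $X_n=X_n(A^2)$ be the free abelian group on the $(n+1)$-tuples of lines any two of which span $A^2$. Let $\partial$ be the simplicial differential, with $X_{-1}:=\z$, and let $Z_n:=\ker(\partial:X_n\arr X_{n-1})$. The lines generated by $e_1$, $e_2$ and $e_1+ae_2$ are denoted by ${\pmb\infty}$, ${\pmb0}$ and ${\pmb a}$. We put
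\[
u_a:=\partial({\pmb\infty},{\pmb0},{\pmb a})\quad(a\in A^\times),\qquad Y:=({\pmb\infty},{\pmb0})+({\pmb0},{\pmb\infty}).
\]
The $G$-orbits of triples are represented by $({\pmb\infty},{\pmb0},{\pmb a})$, $\lan a\ran\in\GG_A$. The triple generated by $v_0,v_1,v_2$ belongs to the orbit with
\begin{equation}\label{class}
\lan a\ran=\lan\det(v_0,v_1)\det(v_1,v_2)\det(v_2,v_0)\ran .
\end{equation}

Let $P$ be a $\GL_2(A)$-module on which the scalars act trivially. Then $H_n(G,P)$ is a $\z[\GG_A]$-module, $\lan a\ran$ acting through any matrix of determinant $a$. The multiplication $\{\pm1\}\times G\arr G$ gives the Pontryagin product with $-1$,
\[
\rho:H_n(G,P)\arr H_{n+1}(G,P).
\]
It is $\z[\GG_A]$-linear and natural in $P$, and $2\rho=0$. Hence it commutes with connecting homomorphisms, signs being irrelevant. In bar notation $\rho(u)=[-1]\otimes u$ for $u\in H_0(G,P)$. If $g\in G$ and $g^2=-1$, then the relation $d[g|g]=g[g]-[-1]+[g]$ gives
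\begin{equation}\label{half}
\rho(u)=[g]\otimes(1+g)u .
\end{equation}
Since $\lan a\ran u_1=u_a$ in $H_0(G,Z_1)$, we have a $\z[\GG_A]$-linear map
\[
\gamma:\z[\GG_A]\arr H_1(G,Z_1),\qquad\lan a\ran\mapsto\rho(u_a).
\]

Under condition (i), the sequences $0\arr Z_n\arr X_n\arr Z_{n-1}\arr0$, with $Z_{-1}:=\z$, are exact for $n=0,1,2$. They give connecting maps
\[
\beta_n:H_n(G)\arr H_{n-1}(G,Z_0)\arr H_{n-2}(G,Z_1),\qquad\delta:H_1(G,Z_1)\arr H_0(G,Z_2)=\RP(A),
\]
and $\kappa=\delta\circ\beta_3$. The resolution $0\arr Z_1\arr X_1\arr X_0$ of $\z$ gives a $\GG_A$-equivariant spectral sequence converging to $H_*(G)$, whose only non-zero columns are
\[
E^1_{0,q}=H_q(B),\qquad E^1_{1,q}=H_q(T),\qquad E^1_{2,q}=H_q(G,Z_1).
\]
The image of $\beta_n$ is $E^\infty_{2,n-2}$.

The tuples formed from ${\pmb\infty}$ and ${\pmb0}$ span an exact $N$-subcomplex
\[
0\arr\z Y\arr\hat X_1\arr\hat X_0\arr\z\arr0,\qquad\hat X_0\simeq\hat X_1\simeq\mathrm{Ind}_T^N\z .
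\]
It gives in the same way a map $\hat\beta_3:H_3(N)\arr H_1(N,\z Y)=N^{\rm ab}$. Let $j:H_1(N,\z Y)\arr H_1(G,Z_1)$ be the natural map. We use the following calculations of Mirzaii and Torres P\'erez.

\begin{prp}[{\cite[\S\S1, 4, 5]{MT}}]\label{recall}
Let $A$ satisfy {\rm(i)--(iii)}.
\par{\rm(a)} We have $\ker\delta=\im\gamma$ and $\im\kappa=\RB(A)$.
\par{\rm(b)} We have $d^1_{2,1}\gamma(\lan a\ran)=-1\in T$. The differential $d^2_{2,1}:E^2_{2,1}\arr E^2_{0,2}=A^\times\wedge A^\times$ sends $\gamma(\Lan a\Ran)$ to $a\wedge(-1)$.
\par{\rm(c)} If $-1\neq1$, then the image of $\hat\beta_3$ consists of the classes of the $D(a)$ with $a\wedge(-1)=0$.
\end{prp}

Now let $A$ be any ring. Let $\bar X_\bullet$ be the complex of oriented chains, that is, the quotient of $X_\bullet$ in which permuting a tuple multiplies it by the sign. Let $\bar Z_n$ be its groups of cycles. The kernel of $Z_1\two\bar Z_1$ is spanned by the translates of $Y$ and is isomorphic to $\mathrm{Ind}_N^G\z$. So, putting $M(A):=H_1(G,\bar Z_1)$, we have an exact sequence
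\begin{equation}\label{M}
H_1(N,\z Y)\overset{j}{\arr}H_1(G,Z_1)\arr M(A).
\end{equation}
Let $\bg:\z[\GG_A]\arr M(A)$ be induced by $\gamma$. Its kernel is an ideal, which we denote by $\KK_A$.

\begin{lem}\label{relations}
{\rm(a)} The ideal $\KK_A$ contains $2$, $\Lan-1\Ran$, the elements $\Lan a\Ran\Lan1-a\Ran$ with $a,1-a\in A^\times$, and the elements $\Lan1+t^2\Ran$ with $t,1+t^2\in A^\times$.
\par{\rm(b)} If $-1$ is a square, then $1\in\KK_A$.
\par{\rm(c)} If $\KK_A$ contains an element of odd augmentation, then $1\in\KK_A$.
\end{lem}
\begin{proof}
(a) We have $2\rho=0$. From $u_1+wu_{-1}=Y$ we get
\begin{equation}\label{hyp}
\gamma(1+\lan-1\ran)=[-1]\otimes Y=j(-1),
\end{equation}
so $\Lan-1\Ran\in\KK_A$. By \eqref{class}, the boundary of $({\pmb\infty},{\pmb0},{\pmb1},{\pmb a})$ has class $-\Lan a\Ran\Lan1-a\Ran$ in $H_0(G,X_2)=\z[\GG_A]$. This element lies in $\KK_A$ because $\partial^2=0$.

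Put $x={\pmb\infty}$ and $y={\pmb t}$, and consider the quadrilateral
\[
u=(x,y)+(y,wy)+(wy,wx)+(wx,x)=\partial(x,y,wy)+\partial(x,wy,wx)\in\bar Z_1 .
\]
Then $wu=-u$, so $\rho(u)=0$ by \eqref{half}. By \eqref{class}, this says that $\lan-t(1+t^2)\ran+\lan t\ran\in\KK_A$. Multiplying by $\lan t\ran$ and using $2,\Lan-1\Ran\in\KK_A$, we get $\Lan1+t^2\Ran\in\KK_A$.

(b) If $i^2=-1$, then $g=\mat0ii0\in G$ has square $-1$, interchanges ${\pmb\infty}$ and ${\pmb0}$, and fixes ${\pmb1}$. So $gu_1=-u_1$ in $\bar Z_1$, and \eqref{half} applies.

(c) In $\F_2[\GG_A]$ the square of an element equals its augmentation.
\end{proof}

The relation for $1+t^2$ is due, in an equivalent form and with a different proof, to Torres P\'erez \cite[\S5]{TP}.

\section{The third homology of $\SL_2$}

Let $\bar\beta:H_3(G)\arr M(A)$ be induced by $\beta_3$. The next lemma is a form of the comparison made in \cite[\S\S6, 8]{MT}.

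\begin{lem}\label{kerbeta}
If $A$ satisfies {\rm(i)} and {\rm(iii)}, then $\ker\bar\beta$ is the image of $H_3(N)$.
\end{lem}
\begin{proof}
Put $\hat Z_0:=\ker(\hat X_0\arr\z)$. Shapiro's lemma gives commutative diagrams with exact rows
\[
\begin{CD}
H_2(T)@>>>H_2(N,\hat Z_0)@>>>H_1(N,\z Y)@>>>H_1(T)\\
@|@VVV@VVjV@|\\
H_2(T)@>>>H_2(G,Z_0)@>>>H_1(G,Z_1)@>>>H_1(T),
\end{CD}
\]
\[
\begin{CD}
H_3(T)@>>>H_3(N)@>>>H_2(N,\hat Z_0)@>>>H_2(T)\\
@VV{\simeq}V@VVV@VVV@VV{\simeq}V\\
H_3(B)@>>>H_3(G)@>>>H_2(G,Z_0)@>>>H_2(B).
\end{CD}
\]
By \eqref{M}, the image of $H_3(N)$ lies in $\ker\bar\beta$. Conversely, let $\bar\beta(z)=0$, and let $z'$ be the image of $z$ in $H_2(G,Z_0)$. Then $z'$ maps into $\im j$, so the first diagram shows that $z'$ comes from $H_2(N,\hat Z_0)$. The second diagram then shows that $z$ comes from $H_3(N)$.
\end{proof}

\begin{thm}\label{general}
Let $A$ be a ring satisfying {\rm(i)--(iii)}.
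\par{\rm(a)} The sequence \eqref{main} is a complex, exact at $\RB(A)$. The map $\bar\beta$ induces an isomorphism
\[
\Delta(A):=\ker\kappa/\im H_3(\SM_2(A))\simeq\bg(\II_A^2).
\]
In particular, \eqref{main} is exact if and only if $\II_A^2\se\KK_A$.
\par{\rm(b)} If moreover $H_1(T(A))\arr H_1(B(A))$ is an isomorphism, then \eqref{new} is exact.
\end{thm}
\begin{proof}
(a) If $-1$ is a square, then $\Delta(A)=0$ by \cite[Theorem 6.6]{MT}, and $\bg=0$ by Lemma \ref{relations}(b). So assume that $-1$ is not a square. Passing to the exterior square of the $\F_2$-vector space $\GG_A$, we see that
\begin{equation}\label{wedge}
a\wedge(-1)=0\quad\text{implies}\quad\lan a\ran\in\{1,\lan-1\ran\}.
\end{equation}
Hence, by Proposition \ref{recall}(c), the image of $\hat\beta_3$ is generated by the class of $-1$. By \eqref{hyp}, $j(-1)\in\im\gamma=\ker\delta$. Thus \eqref{main} is a complex. In view of Lemma \ref{kerbeta}, it remains to prove that $\bar\beta(\ker\kappa)=\bg(\II_A^2)$.

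By Proposition \ref{recall}(b), $\gamma(\II_A)\se E^2_{2,1}$. Moreover $d^2_{2,1}\circ\gamma$ vanishes on $\II_A^2$, since $\Lan a\Ran\Lan b\Ran=\Lan ab\Ran-\Lan a\Ran-\Lan b\Ran$. So for $x\in\II_A^2$ we have $\gamma(x)=\beta_3(z)$ for some $z$, and $\kappa(z)=\delta\gamma(x)=0$. This proves one inclusion.

Conversely, let $z\in\ker\kappa$ and write $\beta_3(z)=\gamma(x)$. Since $d^1_{2,1}\gamma(x)$ is trivial, $x$ has even augmentation. As $\gamma(2)=0$, we may take $x\in\II_A$. Write $x=\Lan a\Ran+y$ with $y\in\II_A^2$. Then $0=d^2_{2,1}\gamma(x)=a\wedge(-1)$. By \eqref{wedge} and Lemma \ref{relations}(a), $\Lan a\Ran\in\KK_A$. Therefore $\bar\beta(z)=\bg(y)$.

(b) Let $z\in H_2(G)$. Since $Z_1=\partial X_2$, we have $\beta_2(z)=xu_1$ for some $x\in\z[\GG_A]$, and then
\begin{equation}\label{product}
\beta_3(\rho(z))=\rho(\beta_2(z))=\gamma(x).
\end{equation}
So $\kappa\circ\rho=0$. The differential $d^1_{2,0}$ sends $xu_1$ to the augmentation of $x$, whence $\II_Au_1\se E^2_{2,0}$. The target of $d^2_{2,0}$ is a quotient of $H_1(B)=H_1(T)$, on which $\GG_A$ acts trivially. Therefore $\II_A^2u_1\se E^\infty_{2,0}=\im\beta_2$. By \eqref{product}, $\bg(\II_A^2)\se\bar\beta(\rho(H_2(G)))$, and (a) completes the proof.
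\end{proof}

\section{The Witt ring and an upper bound for $\Delta(F)$}

Let $F$ be a field of characteristic $\neq2$. Its Witt ring $W(F)$ is the quotient of $\z[\GG_F]$ by the ideal generated by $1+\lan-1\ran$ and the elements $\Lan a\Ran\Lan1-a\Ran$ \cite[Chap.~II, \S4]{Lam}. The image of $\II_F^n$ is $I^n(F)$. By Lemma \ref{relations}(a), $\bg$ factors through a map $W(F)\arr M(F)$, which we also call $\bg$. For infinite $F$, Theorem \ref{general} gives $\Delta(F)\simeq\bg(I^2(F))$.

\begin{thm}\label{upper}
For every infinite field $F$ of characteristic $\neq2$, the rule $2x\mapsto\bg(x)$ defines a surjection $2I^2(F)/4I(F)\two\Delta(F)$.
\end{thm}
\begin{proof}
If $-1$ is a square, both groups are zero. Otherwise $2=\lan1,1\ran$ is an anisotropic Pfister form. The annihilator of such a form in $W(F)$ is generated by the elements $\Lan n\Ran$, where $n$ is a non-zero value of the form \cite[Corollary 6.23]{EKM}. A non-zero sum of two squares lies in the square class of $1$ or of some $1+t^2$ with $t\neq0$. So by Lemma \ref{relations}(a), $\bg$ vanishes on the annihilator of $2$, and the rule is well defined on $2I^2(F)$. It kills $4I(F)$ because $2I(F)\se I^2(F)$ and $2\bg=0$.
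\end{proof}

\begin{cor}\label{global}
The sequence \eqref{main} is exact for every infinite field of characteristic $\neq2$ with $I^3(F)=4I(F)$, and in particular if $I^3(F)=0$. It is exact for all local fields and all global fields.
\end{cor}
\begin{proof}
The first claim holds because $2I^2(F)\se I^3(F)$. Let $F$ be local or global. In characteristic $2$ the element $-1$ is a square, so assume that the characteristic is not $2$. By the local theory and the Hasse--Minkowski theorem \cite[Chap.~VI]{Lam}, the signatures embed $I^3(F)$ in $(8\z)^r$, where $r\geq0$ is the number of real places. For each real place choose $a\in F^\times$ which is negative there and positive at the others. The signatures of the elements $4\Lan a\Ran$ generate $(8\z)^r$. Hence $I^3(F)=4I(F)$.
\end{proof}

\section{The specialization maps and a lower bound for $\Delta(F)$}

We first show that $\bg$ is non-zero over suitable finite fields.

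\begin{lem}\label{finite}
If $q\equiv3\pmod4$, then $\bg(1)\neq0$ in $M(\F_q)$.
\end{lem}
\begin{proof}
Let $\bar G=\PSL_2(\F_q)$, and let $C\se\bar G$ be the subgroup of order $2$ generated by the image $\bar w$ of $w$.

We claim that $H_3(C)\arr H_3(\bar G)$ is injective. The Brauer lift of the adjoint representation of $\bar G$ is a virtual complex representation \cite[Theorem 1]{Green}. Since $\bar w$ has eigenvalues $1,-1,-1$, this lift restricts on $C$ to $1+2\sigma$, where $\sigma$ is the non-trivial character. Its second Chern class therefore restricts to $c_1(\sigma)^2$, the generator of $H^4(C,\z)$. For finite groups $H^4(-,\z)$ is dual to $H_3(-)$, and the claim follows.

The groups $B/\{\pm1\}$ and $T/\{\pm1\}$ have odd order. So the composite of connecting maps $H_3(\bar G)\arr H_1(\bar G,Z_1)$ has kernel of odd order. The $\z[C]$-modules $\hat X_0$ and $\hat X_1$ are free, so the corresponding map $H_3(C)\arr H_1(C,\z Y)$ is an isomorphism. By naturality and the claim, $[\bar w]\otimes Y$ has order $2$ in $H_1(\bar G,Z_1)$.

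Suppose that $\bg(1)=0$. The group $N^{\rm ab}$ is cyclic of order $4$, generated by $w$. So by \eqref{M}, $\gamma(1)=m[w]\otimes Y$ for some integer $m$. Under $H_1(G,Z_1)\arr H_1(G,X_1)=T$, the class $\gamma(1)$ maps to $-1$. By \eqref{half}, so does $[w]\otimes Y=[w]\otimes(1+w)({\pmb\infty},{\pmb0})$. Hence $m$ is odd. But $\gamma(1)=[-1]\otimes u_1$ maps to zero in $H_1(\bar G,Z_1)$, while $m[\bar w]\otimes Y$ is non-zero there. This is a contradiction.
\end{proof}

Hutchinson \cite{H2} attached to a valuation specialization maps on refined Bloch groups. The following lemma carries this idea over to the coefficient module $\bar Z_1$, where the classes $\rho(u_a)$ remain visible. Valuations may have any rank.

\begin{lem}\label{spec}
Let $v:F^\times\two\Gamma$ be a valuation with residue field $k$. There is a homomorphism
\[
M(F)\arr\bigoplus_{\Gamma/2\Gamma}M(k)
\]
which sends each $\bg(\lan a\ran)$ to an element $\bg(\lan b\ran)$, $b\in k^\times$, of the summand indexed by $v(a)$.
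\end{lem}
\begin{proof}
Let $\OO$ be the valuation ring and $\mmm$ its maximal ideal. A lattice is a free $\OO$-submodule $L\se F^2$ of rank $2$. To its homothety class $\Lambda$ we attach the projective line $\Pp_\Lambda:=\Pp(L/\mmm L)$ and the reduction map $r_\Lambda:\Pp^1(F)\arr\Pp_\Lambda$, which sends $x$ to the image of $x\cap L$. This induces a map $r_\Lambda$ of oriented chain complexes, tuples with a repeated entry being sent to zero.

Three distinct points have distinct reductions for exactly one $\Lambda$. To see this, we may assume that the points are ${\pmb\infty},{\pmb0},{\pmb a}$. By Nakayama's lemma, the first two have distinct reductions if and only if $L$ is homothetic to some $\OO e_1\oplus\OO ce_2$. The reduction of the third then differs from both if and only if $v(c)=v(a)$.

Since $\bar Z_1=\partial\bar X_2$, every cycle is therefore killed by all but finitely many $r_\Lambda$. We obtain a $G$-equivariant map
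\[
r=(r_\Lambda):\bar Z_1\arr\bigoplus_\Lambda\bar Z_1(\Pp_\Lambda).
\]
The element $r(u_a)$ is the boundary of a single triangle, in the summand of $\OO e_1\oplus\OO ae_2$.

The group $\GL_2(F)$ is transitive on the classes $\Lambda$, and the class of $\OO^2$ has stabilizer $F^\times\GL_2(\OO)$. Hence the $G$-orbits are indexed by $\Gamma/2\Gamma$, the class of $g\OO^2$ having index $v(\det g)$. The stabilizer in $G$ of the class of $L$ is $\SL(L)$. Choose a lattice $L$ with a basis for each orbit. Shapiro's lemma and reduction modulo $\mmm$ give
\[
M(F)\overset{r_*}{\arr}\bigoplus_{\Gamma/2\Gamma}H_1(\SL_2(\OO),\bar Z_1(\Pp^1(k)))\arr\bigoplus_{\Gamma/2\Gamma}M(k).
\]
These maps are compatible with $\rho$, so the composite has the stated property.
\end{proof}

The Kronecker dimension of a finitely generated field is its transcendence degree over the prime field, increased by one in characteristic $0$. It is $0$ for finite fields and $1$ for global fields.

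\begin{lem}\label{cheb}
Let $F$ be a finitely generated field of characteristic $\neq2$ and Kronecker dimension $d\geq1$. Let $c\in F^\times$ be a non-square and $S\se F^\times$ a finite set. There is a regular, finitely generated subring $R$, with fraction field $F$, in which $2$, $c$ and the elements of $S$ are units. For infinitely many maximal ideals $\mmm$ of $R$, the element $c$ is not a square in the finite field $R/\mmm$. For such an $\mmm$ and any regular system of parameters $t_1,\dots,t_d$ of $R_\mmm$, there is a valuation of $F$ centred at $\mmm$, with residue field $R/\mmm$, whose value group has the basis $v(t_1),\dots,v(t_d)$.
\end{lem}
\begin{proof}
A finitely generated domain becomes regular after inverting a suitable non-zero element, so $R$ exists. The ring $R[\sqrt c]$ is a connected \'etale double cover of $R$. By the Chebotarev density theorem \cite[Theorem 7]{Serre1}, infinitely many maximal ideals are inert in it. The valuation is the composite of the discrete valuations defined by $t_i$ on the fraction fields of the regular local rings $R_\mmm/(t_1,\dots,t_{i-1})$.
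\end{proof}

For a valuation $v:F^\times\two\Gamma$, let
\[
s_v:\z[\GG_F]\two\F_2[\Gamma/2\Gamma]
\]
be the ring homomorphism sending $\lan a\ran$ to the class of $v(a)$. Let $\mathfrak a$ be the augmentation ideal of the target.

\begin{thm}\label{lower}
Let $v$ be a valuation of a field $F$ such that $-1$ is not a square in its residue field $k$. Then $\KK_F\se\ker s_v$. If $F$ is infinite, then $s_v$ induces a surjection $\Delta(F)\two\mathfrak a^2$. In particular, \eqref{main} is not exact if $|\Gamma/2\Gamma|\geq4$.
\end{thm}
\begin{proof}
We first show that $1\notin\KK_k$. The functor $M$ commutes with directed unions of fields, so we may assume that $k$ is finitely generated. Then $k$ has a valuation with residue field $\F_q$, $q\equiv3\pmod4$: the trivial one if $k$ is finite, and otherwise one given by Lemma \ref{cheb} with $c=-1$. By Lemma \ref{spec}, $\bg(1)\in M(k)$ specializes to some $\bg(\lan b\ran)=\lan b\ran\bg(1)\in M(\F_q)$. This is non-zero by Lemma \ref{finite}.

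By Lemma \ref{relations}(c), every element of $\KK_k$ now has even augmentation. Let $x\in\KK_F$ and $e\in\Gamma/2\Gamma$. By Lemma \ref{spec}, the component of index $e$ of the specialization of $\bg(x)=0$ is $\bg(x_e)$, where $x_e\in\z[\GG_k]$ has augmentation congruent modulo $2$ to the coefficient of $e$ in $s_v(x)$. Since $x_e\in\KK_k$, this coefficient is zero. Thus $s_v(x)=0$.

The second claim follows from Theorem \ref{general}, since $s_v(\II_F^2)=\mathfrak a^2$. Finally, if $e,f\in\Gamma/2\Gamma$ are linearly independent, then $([e]-1)([f]-1)$ is a non-zero element of $\mathfrak a^2$.
\end{proof}

\begin{exa}
Let $F=\q(t)$, and let $v$ be the $t$-adic valuation followed by the $3$-adic valuation of $\q$. Then $s_v(\Lan3\Ran\Lan t\Ran)\neq0$. Choose $z\in H_2(\SL_2(F))$ with $\beta_2(z)=\Lan3\Ran\Lan t\Ran u_1$, as in the proof of Theorem \ref{general}(b). The class $\rho(z)$ has order $2$, vanishes in $\RB(F)$, and does not come from $H_3(\SM_2(F))$.
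\end{exa}

\section{The group $\Delta(F)$ for finitely generated fields and Laurent series fields}

\begin{thm}\label{fg}
Let $F$ be an infinite finitely generated field. The sequence \eqref{main} is exact if and only if $-1$ is a square in $F$ or $F$ is a global field. In all other cases $\Delta(F)$ is an $\F_2$-vector space of infinite dimension.
\end{thm}
\begin{proof}
Sufficiency follows from \cite[Theorem 6.6]{MT} and Corollary \ref{global}. Suppose that $-1$ is not a square and that the Kronecker dimension is at least $2$. Apply Lemma \ref{cheb} with $c=-1$, and take $n$ of the maximal ideals which it provides, say $\mmm_1,\dots,\mmm_n$. By the Chinese remainder theorem there are $a_i,b_i\in R$ which form part of a regular system of parameters at $\mmm_i$ and are congruent to $1$ modulo $\mmm_l$ for $l\neq i$. Let $v_i$ be the valuation attached to this system. Then $s_{v_l}(\Lan a_i\Ran\Lan b_i\Ran)\neq0$ if and only if $l=i$. By Theorem \ref{lower}, the $n$ elements $\bg(\Lan a_i\Ran\Lan b_i\Ran)$ are linearly independent, and $n$ is arbitrary.
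\end{proof}

In the following two cases we can compute $\Delta(F)$.

\begin{prp}\label{laurent}
Let $F=k((t_1))\cdots((t_n))$, $n\geq1$, where $k=\R$ or $k=\F_q$ with $q\equiv3\pmod4$. Then $\Delta(F)\simeq(\z/2)^{2^n-n-1}$.
\end{prp}
\begin{proof}
Let $v$ be the natural valuation with value group $\Gamma=\z^n$. By Springer's theorem \cite[Chap.~VI, \S1]{Lam}, $W(F)\simeq W(k)[\Gamma/2\Gamma]$, and $W(k)$ is $\z$ or $\z/4$. So $s_v$ induces an isomorphism $W(F)/2\simeq\F_2[\Gamma/2\Gamma]$. Since $2\bg=0$, Theorem \ref{lower} gives $\Delta(F)\simeq\mathfrak a^2$. This ideal has codimension $n+1$.
\end{proof}

\begin{prp}\label{surface}
If $F$ is the function field of a smooth projective surface over a finite field of odd characteristic, then $\Delta(F)\simeq2I^2(F)$.
\end{prp}
\begin{proof}
Here $4W(F)=0$. By Theorem \ref{upper}, we must show that $\bg(x)\neq0$ whenever $x\in I^2(F)$ and $2x\neq0$.

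Since $F$ is a $C_3$-field, $I^4(F)=0$. So $I^3(F)\simeq H^3(F,\z/2)$ \cite{OVV}, compatibly with residue maps \cite{Arason}. An element of $H^3(F,\z/2)$ whose residues along all the curves of the surface vanish is zero \cite{CTSS}, \cite[Theorem 0.7]{Kato}. Hence $2x$ has a non-zero second residue in $I^2(K)$, where $K$ is the function field of some curve. By the Hasse--Minkowski theorem, that element has in turn a non-zero second residue at some place of $K$, with finite residue field $k$.

Let $v$ be the composite valuation, and let $\theta:W(F)\arr W(k)$ be the composite of the two second residue maps. Then $2\theta(x)\neq0$. This forces $-1$ to be a non-square in $k$ and $\theta(x)\in W(k)=\z/4$ to have odd rank. The rank of $\theta(x)$ modulo $2$ is one of the coefficients of $s_v(\tilde x)$, where $\tilde x\in\z[\GG_F]$ is any lift of $x$. So $\bg(x)\neq0$ by Theorem \ref{lower}.
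\end{proof}

\section{The Witt ring does not determine $\Delta(F)$}

The preceding results suggest that the surjection of Theorem \ref{upper} might always be bijective. We show that it is not. Choose an automorphism $\sigma$ of $\overline{\q}\se\mathbb C$ with $\sigma(\sqrt2)=-\sqrt2$, and put
\[
k:=\{x\in\overline{\q}:x\in\R,\ \sigma(x)\in\R\}.
\]
This field has two real embeddings, the inclusion $\iota_1$ and $\iota_2=\sigma$. An element which is positive under both is a square in $k$. Hence $\GG_k=\{\lan\pm1\ran,\lan\pm\sqrt2\ran\}$, and the two signatures show that $W(k)=\z\oplus\z\lan\sqrt2\ran$.

\begin{lem}\label{twoorders}
We have $\Lan\sqrt2\Ran\in\KK_k$.
\end{lem}
\begin{proof}
We first show that $\Lan\sqrt2\Ran$ kills $H_0(G,\bar Z_2)$. This group is generated by the classes $[\tau]$ of the boundaries of oriented $4$-tuples $\tau$ in $\Pp^1(k)$. For each partition of $\tau$ into two pairs, there is an involution in $\PGL_2(k)$ interchanging the points of each pair. It is an even permutation of $\tau$, so its determinant $d$ satisfies $\lan d\ran[\tau]=[\tau]$. For the pairs $\{{\pmb\infty},{\pmb0}\}$ and $\{{\pmb1},{\pmb x}\}$ the involution is $\mat01x0$, and $d=-x$. Thus $d$ is positive under a real embedding if and only if the two pairs separate each other on the circle $\Pp^1(\R)$. Each embedding has exactly one such separating partition.

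If the separating partitions for $\iota_1$ and $\iota_2$ differ, then the first has $\lan d\ran=\lan\sqrt2\ran$, and so $\Lan\sqrt2\Ran[\tau]=0$. If they agree, label the points so that their cyclic order, up to reversal, is $x_0,x_1,x_2,x_3$ under both embeddings. Since $\q(\sqrt2)$ is dense in $\R^2$, there is a point $y$ lying between $x_0$ and $x_1$ under $\iota_1$, and between $x_2$ and $x_3$ under $\iota_2$. Let $\tau_i$ be obtained from $\tau$ by replacing $x_i$ with $y$. For $i=0,1,2,3$, the point paired with $y$ in the separating partition of $\tau_i$ is
\[
x_2,\ x_3,\ x_3,\ x_2\quad\text{under }\iota_1,\qquad x_1,\ x_0,\ x_0,\ x_1\quad\text{under }\iota_2 .
\]
So all the $\tau_i$ fall under the first case. The relation $\partial\partial(y,x_0,x_1,x_2,x_3)=0$ gives $[\tau]=\sum_i\pm[\tau_i]$, and again $\Lan\sqrt2\Ran[\tau]=0$.

Now consider the exact sequence $H_1(G,\bar X_2)\arr M(k)\arr H_0(G,\bar Z_2)$. The stabilizer in $G$ of a set of three points has order $6$, because the transpositions in $\PGL_2(k)$ have determinant $\lan-1\ran\neq1$. So $6$ kills $H_1(G,\bar X_2)$, and $6\Lan\sqrt2\Ran M(k)=0$.

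Finally, $g=\frac1{\sqrt2}\mat1{-1}11\in G$ satisfies $g^4=-1$ and fixes the cycle
\[
c=({\pmb\infty},{\pmb1})+({\pmb1},{\pmb0})+({\pmb0},\pmb{-1})+(\pmb{-1},{\pmb\infty})=-(1+g^2)u_1\in\bar Z_1 .
\]
So $m:=[g]\otimes c$ is an element of $M(k)$. By \eqref{half} applied to $g^2$, we have $2m=[g^2]\otimes c=\bg(1)$. Hence $3\bg(\Lan\sqrt2\Ran)=6\Lan\sqrt2\Ran m=0$. Since $2\bg=0$, the lemma follows.
\end{proof}

\begin{thm}\label{notwitt}
The fields $F=k((t))$ and $F'=\R((s))((t))$ have isomorphic Witt rings, but $\Delta(F)=0$ and $\Delta(F')\simeq\z/2$.
\end{thm}
\begin{proof}
By Springer's theorem both Witt rings are isomorphic to $\z[\z/2\times\z/2]$. Proposition \ref{laurent} gives $\Delta(F')$. The ideal $\II_F$ is generated by $\Lan-1\Ran$, $\Lan\sqrt2\Ran$ and $\Lan t\Ran$. The first two lie in $\KK_F$, by Lemma \ref{relations}, Lemma \ref{twoorders} and naturality. So does $\Lan t\Ran^2=-2\Lan t\Ran$. Therefore $\II_F^2\se\KK_F$.
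\end{proof}

\begin{rem}
We do not know whether $\KK_F$ is always the intersection of the ideals $\ker s_v$, taken over the valuations in whose residue field $-1$ is not a square. A positive answer would determine $\Delta(F)$ for every infinite field.
\end{rem}

\section{The refined Bloch--Wigner sequence}

In this section $F$ is an infinite field of characteristic $\neq2$ whose group of $2$-power roots of unity is finite. Let $\zeta$ generate this group, and let $2^m$ be its order. The group $Q:=\lan D(\zeta),w\ran\se N$ has order $2^{m+1}$. It is cyclic if $m=1$ and generalized quaternion otherwise, so $H_3(Q)$ is cyclic of order $2^{m+1}$ \cite[Chap.~VI, \S9]{Brown}. Let $c\in H_3(G)$ be the image of a generator. By Theorem \ref{general}, $\z[\GG_F]c\se\ker\kappa$.

Recall that for every infinite field $K$, the diagonal embedding induces an injection $\tors(\mu(K),\mu(K))=H_3(\mu(K))\arr H_3(\SL_2(K))$ \cite[Theorem 4.3]{H1}. Passing to an algebraic closure, we see that $H_3(\{\pm1\})$ injects into $H_3(\SL_2(K))$ for every field $K$ of characteristic $\neq2$. A homomorphism from a cyclic $2$-group is injective if it is injective on the subgroup of order $2$. Hence $c$ has order $2^{m+1}$.

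The next proof uses the Mayer--Vietoris sequence of a discrete valuation, which was applied to $H_3(\SL_2)$ in \cite{HMM} with $2$ inverted.

\begin{lem}\label{MV}
Let $\OO$ be a discrete valuation ring of $F$, with uniformizer $\pi$ and residue field $k$ of characteristic $\neq2$. If $\zeta$ is not a square in $k$, then $\lan\pi\ran c$ is not in the image of $H_3(\SL_2(\OO))$.
\end{lem}
\begin{proof}
Put $h=\diag(1,\pi)$, $G_0=\SL_2(\OO)$ and $G_1=hG_0h^{-1}$. Then $G$ is the amalgam of $G_0$ and $G_1$ along their intersection \cite[Chap.~II, \S1.4]{Serre2}, and this intersection reduces to $B(k)$ modulo $\pi$. Suppose that $\lan\pi\ran c$ comes from $H_3(G_0)$. Then $c=\lan\pi\ran^2c$ comes from $H_3(G_1)$. By the Mayer--Vietoris sequence, the class in $H_3(G_0)$ defined by $Q$ comes from $H_3(G_0\cap G_1)$. So its reduction $\bar c\in H_3(\SL_2(k))$ comes from $H_3(B(k))$. Since $Q$ embeds in $\SL_2(k)$, the argument preceding the lemma shows that $\bar c$ has order $2^{m+1}$.

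On the other hand, $\zeta$ generates the $2$-power roots of unity of $k$. If $k$ is finite, then the $2$-primary part of $H_3(B(k))$ has order $2^m$. If $k$ is infinite, then $H_3(B(k))=H_3(k^\times)$ is generated by $\bigwedge^3k^\times$ and $H_3(\mu(k))$ \cite[Lemma 5.5]{Suslin}. The image of the first group in $H_3(\SL_2(k))$ is killed by $2$, since conjugation by $w$ acts on $\bigwedge^3k^\times$ as $-1$. The second is a torsion group whose $2$-primary part has order $2^m$. In either case the image of $H_3(B(k))$ has no element of order $2^{m+1}$, a contradiction.
\end{proof}

\begin{thm}\label{BWfg}
If $F$ is an infinite finitely generated field of characteristic $\neq2$, then $\ker\kappa$ is not finitely generated. Consequently, for an infinite finitely generated field, \eqref{RBW} is exact if and only if the characteristic is $2$.
\end{thm}
\begin{proof}
Suppose that the subgroup $\z[\GG_F]c$ of $\ker\kappa$ is generated by the elements $\lan a\ran c$, where $a$ runs through a finite set $S$. Apply Lemma \ref{cheb} to $S$ and the non-square $\zeta$. Let $\OO$ be the localization of $R_\mmm$ at the prime ideal $(t_1)$. Since $R_\mmm/(t_1)$ is integrally closed and $\zeta$ is not a square in $R/\mmm$, it is not a square in the residue field of $\OO$. The elements of $S$ are units of $\OO$, so all our generators come from $H_3(\SL_2(\OO))$. By Lemma \ref{MV}, $\lan t_1\ran c$ does not, a contradiction.

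The second claim follows because $\mu(F)$ is finite, the case of characteristic $2$ being \cite[Theorem 6.1]{MT2}.
\end{proof}

\begin{thm}\label{BWloc}
For a non-archimedean local field $F$ of odd residue characteristic, there is an exact sequence
\[
0\arr\tors(\mu(F),\mu(F))^\sim\oplus\z/2\arr H_3(\SL_2(F),\z)\arr\RB(F)\arr0 .
\]
\end{thm}
\begin{proof}
By \cite[Theorem 4.3]{H1}, $\ker\kappa$ has finite exponent, and its odd part is that of $\tors(\mu(F),\mu(F))$. So we must show that its $2$-primary part is $\z/2^{m+1}\oplus\z/2$. By Corollary \ref{global}, $\ker\kappa$ is the image of $H_3(N)$.

Let $\pi$ be a uniformizer. We have $F^\times=U\times\lan\zeta\ran\times\pi^\z$ with $U$ uniquely $2$-divisible. Thus $N=U\rtimes N_1$, where $N_1$ is generated by $Q$ and $D(\pi)$. The groups $H_q(U)$, $q>0$, are $\z[\frac12]$-modules. By the Lyndon--Hochschild--Serre spectral sequence, $H_3(N)$ is the direct sum of $H_3(N_1)$ and a $\z[\frac12]$-module. The latter maps trivially to the $2$-primary part of $\ker\kappa$.

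The quotient $N_1/\lan D(\zeta)\ran$ is infinite dihedral, and $N_1$ is the amalgam of $Q$ and $hQh^{-1}$ along $\lan D(\zeta)\ran$, where $h=\diag(1,\pi)$. As $H_2(\lan D(\zeta)\ran)=0$, the image of $H_3(N_1)$ is generated by $c$ and $\lan\pi\ran c$. The image of $H_3(\lan D(\zeta)\ran)$ is a subgroup of $\z c$ of order $2^m$, so it is generated by $2c$. It is fixed by $\lan\pi\ran$, since $h$ centralizes $T$. Hence $2\Lan\pi\Ran c=0$. By Hensel's lemma $\zeta$ is not a square in the residue field, so Lemma \ref{MV} gives $\Lan\pi\Ran c\notin\z c$. The $2$-primary part is therefore $\z c\oplus\z\Lan\pi\Ran c\simeq\z/2^{m+1}\oplus\z/2$.
\end{proof}

\begin{rem}
For non-dyadic local fields in which $-1$ is not a square, \cite{TP} states both the exactness of \eqref{main} and a refined Bloch--Wigner sequence with cyclic kernel $\mu(F)^\sim$. Corollary \ref{global} agrees with the first statement. The second is incompatible with Lemma \ref{MV}: in this case $c$ and $\lan\pi\ran c$ generate two distinct subgroups of order $4$ of $\ker\kappa$.
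\end{rem}

\end{document}
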